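# Relaxation of the full state distribution in a three-particle system with random collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $q$-level system collides with two $d$-level environment particles, each collision being a Haar random unitary. We show that the whole distribution of the joint state relaxes to the Haar measure in total variation, and we determine when. Starting from a product state, the distribution is exactly a mixture of Gaussian ensembles with a randomly evolving covariance. After the system has changed partner $m$ times, the distance from equilibrium is at most $7Dq^{-m}$, where $D=qd^2$. As $d\to\infty$ it equals $\mathrm{erf}(Dq^{-m}/4)+o(1)$, uniformly in $q$ and $m$, so relaxation has a cutoff. For arbitrary initial states we prove that no observable relaxes more slowly than the purity. For three qubits we obtain the complete relaxation spectrum and the exact time dependence of the mean tangles.

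## Introduction

Repeated collisions are a standard model for the thermalization of a qubit in a large reservoir [1]. They have also been used for an environment of only two qubits, where the reduced dynamics is not Markovian [2]. Gennaro, Benenti and Palma [3] studied this small system with Haar random collisions. Using the second-moment method of [4], they found that the mean purity relaxes as $0.7^t$. They also observed numerically that the tangles and their distributions approach those of Haar random states.

Random circuits have since been analyzed at all moment orders. Spectral gaps independent of the order were proved in [5,6]. Dong and Fan [7] determined the exact gap of the three-qubit walk on the unitary group. In the present model it corresponds to a decay $0.75^t$, attained at the fourth moment (see also [8]), so on the group the purity is not the slowest mode. For equal local dimensions of at least three, the gap is the second-moment one, a result that [7] credits to Barberà-Rodríguez et al.

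A gap gives an approximate $k$-design after a number of collisions that grows with $k$. The gluing lemma of [9] needs only two collisions, but requires $k^2\ll q$. Neither controls the total variation distance, because the initial distribution is singular. Related work on compositions of independent Haar random channels treats ergodic limits and moments [10].

Here we obtain the total variation distance itself, with a bound valid in all dimensions and a sharp limit profile (Theorem 1). We then find its exact decay rate for every initial state (Theorem 2), and solve the three-qubit entanglement dynamics (Theorem 3). The value of the gap in Theorem 2 is already known for $q=d\ge3$, by the result just quoted.

Two ideas are adapted from classical energy exchange models. Our Gaussian representation is a matrix analogue of the hidden temperature of the Kipnis–Marchioro–Presutti model [11]. The comparison of higher polynomial degrees with degree two parallels [12].

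## The model

Particle $0$ is the system and has dimension $q\ge2$. Particles $1,2$ form the environment and have dimension $d\ge2$. Put
$$n=qd,\qquad D=qd^2,\qquad s=\frac{q(d^2-1)}{q^2d^2-1}<\frac1q .$$
After $t\ge1$ collisions the state is $\psi_t=U_{i_t}\cdots U_{i_1}\psi_0$. Each factor is an independent Haar element of $U(n)$ acting on particles $0$ and $i_j\in\{1,2\}$. The model of [3] is $q=d=2$, where $s=2/5$.

The particle left out of a collision is the *spectator*. A *switch* is an index $j$ with $i_{j+1}\ne i_j$, and $m$ counts the switches. In *random order* the $i_j$ are independent and uniform, so $m$ is binomial with parameters $(t-1,\frac12)$.

Let $\mu$ be the Haar measure on rays of $\mathbb C^D$. We study
$$\Delta=\sup_{\mathcal A}|\Pr(\psi_t\in\mathcal A)-\mu(\mathcal A)| ,$$
written $\Delta_m$ for a fixed sequence and $\Delta(t)$ for random order. We use $p_j(X)=\mathrm{Tr}X^j$, the operator norm $\|X\|$ and the trace norm $\|X\|_1$. The letter $V$ always denotes a fresh Haar isometry $\mathbb C^d\to\mathbb C^q\otimes\mathbb C^d$.

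After a collision the state is a uniformly random purification of the spectator's density operator $\rho$. The same conditional law holds under $\mu$. Thus $\Delta_m$ is the distance between the law of $\rho$ and its law $\pi$ under $\mu$, and a repeated collision with the same partner does not change the law of the state.

The colliding pair is in the state $V\rho V^\dagger$. A switch therefore replaces $\rho$ by
$$\Phi(\rho)=\mathrm{Tr}_0\,V\rho V^\dagger .$$
Call this Markov kernel $K$. Under $\mu$ it is the conditional law of $\rho_1$ given $\rho_2$, and vice versa. Hence $K$ is self-adjoint on $L^2(\pi)$.

A Haar-rotated traceless Hermitian $n\times n$ matrix has isotropic second moments. Its projection onto a subspace of dimension $d^2-1$ retains on average the fraction $(d^2-1)/(n^2-1)$ of $p_2$. Let $X,Y$ be traceless Hermitian $d\times d$ matrices, and let $Y'$ be the traceless part of $V^\dagger(I_q\otimes Y)V$. Projecting onto traceless matrices of the form $I_q\otimes H$, and onto a traceless $d\times d$ corner, gives respectively
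$$\mathbb E\,p_2(\Phi(X))=s\,p_2(X),\qquad \mathbb E\,p_2(Y')=s\,p_2(Y).\tag{1}$$

## Approach to equilibrium

We first consider an initial product of three pure states.

**Theorem 1.** *Let $\psi_0$ be a product state.*

*(a) For all $q,d\ge2$,*
$$\Delta_m\le7qd(d-1)s^m,\qquad \Delta(t)\le7qd(d-1)\Big(\frac{1+s}2\Big)^{t-1}.$$

*(b) As $d\to\infty$,*
$$\sup_{q\ge2,\;m\ge0}\Big|\Delta_m-\mathrm{erf}\Big(\frac{D}{4q^m}\Big)\Big|\to0 .$$

*(c) Fix $q$ and $z\in\mathbb R$, and put $t_*=2\log_qD$. If $d\to\infty$ and $(t-t_*)/\sqrt{t_*}\to z$, then $\Delta(t)\to\frac12\mathrm{erfc}(z/\sqrt2)$.*

For three qubits, (a) reads $\Delta(t)\le40\,(0.7)^t$. In general $\Delta$ bounds the trace distance between the $k$-th moment operators of the two ensembles. Hence $m\ge\log_q(7D/\delta)$ switches give a state $k$-design with additive error $\delta$ **for all $k$ simultaneously**.

For one qubit colliding with two $N$-qubit baths, the transition occurs at $m=2N+O(1)$. This is twice the number of switches needed for $\rho$ to acquire full rank.

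### A hidden covariance

Write vectors as $d\times n$ matrices whose rows are indexed by the spectator. Let $G$ have independent standard complex Gaussian entries. Let $\gamma_\Sigma$ be the law of $\Sigma^{1/2}G$, and put $\gamma=\gamma_I$. With $|\beta\rangle$ the initial state of the first spectator, define
$$\Sigma_0=d|\beta\rangle\langle\beta|,\qquad \Sigma_{m+1}=V^\dagger(I_q\otimes\Sigma_m)V .$$

**Lemma.** *Let $R$ be independent of the collisions, with $R/d$ a Gamma variable of shape $n$. After $m$ switches, $\sqrt R\,\psi_t$ has law $\mathbb E\,\gamma_{\Sigma_m}$.*

*Proof.* For $m=0$ the vector is $\sqrt d\,|\beta\rangle$ times a standard Gaussian vector of the colliding pair, as required.

Now take a vector of law $\gamma_\Sigma$ and index its rows by the other environment particle. It becomes $G\Omega^{1/2}$, with $\Omega=I_q\otimes\Sigma^T$. The next collision gives $\Psi=G\Omega^{1/2}U$.

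Use the polar decomposition $G=W^{1/2}V^\dagger$, in which $W=GG^\dagger$ and $V$ are independent. Then $\Psi\Psi^\dagger=W^{1/2}\Sigma'W^{1/2}$ with $\Sigma'=V^\dagger\Omega V$. This matrix has the same spectrum as $\Sigma'^{1/2}W\Sigma'^{1/2}$.

So the law of $\Psi$ and $\mathbb E\gamma_{\Sigma'}$ have the same distribution of singular values. Both are invariant under left and right unitary multiplication, so they coincide. The transpose is irrelevant because the law of $\Sigma'$ depends only on the spectrum of $\Omega$. ∎

Decompose
$$\Sigma_m=\xi_mI+Y_m=\xi_m(I+Z_m),\qquad \mathrm{Tr}\,Y_m=0,$$
and put $\varepsilon=q\,p_2(Z_m)$. We have $\mathbb E\xi_m=1$ and $\mathbb ER^2=D^2(1+1/n)$. The conditional mean of the squared norm is $D\xi_m$. Jensen's inequality and (1) give
$$\mathrm{Var}\,\xi_m\le1/n,\qquad \mathbb E\,p_2(Y_m)=d(d-1)s^m.\tag{2}$$

For $m\ge1$ the law of $\Sigma_m$ is unitarily invariant. Given $\xi_m$ and the spectrum of $Z=Z_m$, the vector is therefore $\sqrt{\xi_m}$ times a sample from
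$$\nu_Z=\mathbb E_U\,\gamma_{I+UZU^\dagger}.$$
The case $m=0$, where $\Delta_0=1$, is trivial in (a) and (b).

### The bound in all dimensions

For $\|Z\|<1$ let $h_Z=d\nu_Z/d\gamma$. A Gaussian integral gives
$$\int h_Z^2\,d\gamma=\mathbb E_U\det(I-ZUZU^\dagger)^{-n}.$$

Let $S_\lambda$ be the Schur functions. We use the standard identities [13]
$$\det(I-A)^{-n}=\sum_\lambda S_\lambda(1^n)S_\lambda(A),\qquad \mathbb E_US_\lambda(ZUZU^\dagger)=\frac{S_\lambda(Z)^2}{S_\lambda(1^d)} .$$
Together with the hook-content formula they yield
$$\int h_Z^2\,d\gamma=\sum_{\lambda}r_\lambda S_\lambda(Z)^2,\qquad r_\lambda=\prod_{\square\in\lambda}\frac{n+c(\square)}{d+c(\square)} .\tag{3}$$
Here $\lambda$ has at most $d$ rows, and $c$ is the column index minus the row index.

The ratio $(n+c)/(d+c)$ decreases with $c$. A column of length $\ell$ thus contributes at most $\binom n\ell/\binom d\ell\le(eq)^\ell$, so $r_\lambda\le(eq)^{|\lambda|}$. Since $p_1(Z)=0$, Cauchy's identity reads
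$$\sum_\lambda x^{|\lambda|}S_\lambda(Z)^2=\exp\sum_{j\ge2}\frac{x^jp_j(Z)^2}{j}.\tag{4}$$
Also $p_j^2\le p_2^j$. Therefore, if $y=e\varepsilon\le\frac12$,
$$\int(h_Z-1)^2d\gamma\le\frac{e^{-y}}{1-y}-1\le y^2.\tag{5}$$

Let $f=1_{\mathcal A}-\mu(\mathcal A)$, a function of the ray. From now on $R$ also denotes the squared norm of a Gaussian vector. We claim that, for every traceless $Z\ge-I$,
$$\Big|\int R^2f\,d\nu_Z\Big|\le7\varepsilon D^2.\tag{6}$$

Suppose first that $y\le\frac12$. Under $\gamma$ the norm and the ray are independent, so $\int R^2f\,d\gamma=0$. Since $D\ge8$,
$$\int R^4f^2d\gamma\le\tfrac14D(D+1)(D+2)(D+3)\le D^4/2 .$$
Then (6) follows from (5) and the Cauchy–Schwarz inequality.

If $y>\frac12$, we use $|f|\le1$ and
$$\int R^2d\nu_Z=D^2+D+d\varepsilon\le\Big(\frac{9e}4+\frac1{32}\Big)\varepsilon D^2\le7\varepsilon D^2 .$$

In the Lemma, $R$ is independent of $\psi_t$, and $\mathbb ER^2\ge D^2$. Consequently
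$$|\mathbb Ef(\psi_t)|=\frac{|\mathbb E[R^2f(\psi_t)]|}{\mathbb ER^2}\le7\,\mathbb E[\xi_m^2\varepsilon]=7q\,\mathbb E\,p_2(Y_m).$$
With (2) this proves the first bound in (a). Averaging over $m$ gives the second.

### The limit profile

To prove (b), it suffices to take a sequence with $d\to\infty$ along which $\eta=Dq^{-m}$ converges to some $\eta_\infty\in[0,\infty]$. Part (a) settles $\eta_\infty=0$. In the other cases $m=O(\log d)$. All constants below are independent of $q$.

**Step 1: the covariance concentrates.** Put $A=I_q\otimes Y$ and $B=V^\dagger AV$, with $Y$ traceless. For a permutation $\omega$ of four objects, let $\mathrm{Tr}_\omega B$ be the product of traces of powers given by its cycle lengths. The Weingarten formula [14] states that
$$\mathbb E\,\mathrm{Tr}_\omega B=\sum_{\sigma,\kappa}\mathrm{Wg}_n(\sigma\kappa^{-1})\,\mathrm{Tr}_\sigma A\;d^{\#(\omega\kappa^{-1})},$$
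where $\#$ counts cycles and $\mathrm{Wg}_n(\sigma)=n^{-4}(\delta_{\sigma,\mathrm{id}}+O(1/n))$.

Each $\mathrm{Tr}_\sigma A$ equals $0$, $qp_4(Y)$ or $q^2p_2(Y)^2$. Isolating the term $\sigma=\kappa=\omega$,
$$\mathbb E\,\mathrm{Tr}_\omega B=q^{-4}\mathrm{Tr}_\omega A+O\big(p_2(Y)^2/(q^2d)\big).$$
The traceless part $Y'$ of $B$ satisfies $p_2(Y')\le p_2(B)$ and $p_4(Y')\le\frac32p_4(B)+C(\mathrm{Tr}B)^4/d^3$. Hence
$$\mathbb E\,p_2(Y')^2\le\frac{1+C/d}{q^2}\,p_2(Y)^2,\qquad \mathbb E\,p_4(Y')\le\frac{3p_4(Y)}{2q^3}+\frac{Cp_2(Y)^2}{q^2d}.$$

Iterating $m=O(\log d)$ times from $p_4(Y_0)\le p_2(Y_0)^2\le d^4$, we get
$$\mathbb E\,p_2(Y_m)^2\le(1+o(1))\,d^4q^{-2m},$$
$$\mathbb E\,p_4(Y_m)\le d^4q^{-2m}\Big[\Big(\frac3{2q}\Big)^m+O(1/d)\Big].$$

Since $1-d^{-2}\le qs\le1$, eq. (2) gives $\mathbb Ep_2(Y_m)=(1+o(1))d^2q^{-m}$, and $\xi_m\to1$ in probability. If $\eta_\infty<\infty$, then $q^m\to\infty$ and $(3/2q)^m\le q^{-2m/5}\to0$. Using $\|Y\|^4\le p_4(Y)$, we conclude that in probability
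$$\varepsilon/\eta\to1,\qquad\text{and}\qquad q\|Z_m\|^2\to0\ \text{ if }\eta_\infty<\infty.\tag{7}$$

**Step 2: the purity is asymptotically Gaussian.** Fix $Z$, take $\Psi\sim\gamma_{I+Z}$, and put $W=\Psi\Psi^\dagger$ and $R=\mathrm{Tr}W$. Consider
$$F=\frac{\mathrm{Tr}W^2-2(d+n)R+D(d+n)}{\sqrt2\,D}.$$
Its numerator is $\mathrm{Tr}W^2$, Wick ordered with respect to $\gamma$.

By Wick's theorem, the $p$-th cumulant of the numerator is a sum over connected ribbon graphs with $p$ four-valent vertices. Each edge is marked $I$ or $Z$, and Wick ordering forces every loop to be marked $Z$. Each edge borders one row face and one column face. A column face contributes $n$. A row face with $j$ edges marked $Z$ contributes $\mathrm{Tr}Z^j$.

Consider a graph with $a$ row faces, $b$ column faces and $J$ edges marked $Z$. Let $a_0$ be the number of row faces with no such edge.

- Euler's formula gives $a+b\le p+2$.
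- The column faces have $2p$ corners in total, and a face with a single corner is bounded by a loop. Hence $b\le p+J/2$.
- We have $\mathrm{Tr}Z=0$ and $|\mathrm{Tr}Z^j|\le(\varepsilon/q)^{j/2}$ for $j\ge2$.

The weight of the graph, divided by $D^p$, is therefore at most
$$D^{-p}d^{a_0}n^b(\varepsilon/q)^{J/2}\le\varepsilon^{J/2}d^{\,a_0+b-2p}\le\varepsilon^{J/2}d^{\,2-p-(a-a_0)} .$$
Note that $a-a_0\ge1$ whenever $J>0$.

For $p=1$ the sum is $n^2p_2(Z)=\varepsilon D$. For $p=2$ the graphs with $J=0$ sum to $2D^2+2D$. Thus the cumulants of $F$ are
$$\kappa_1=\varepsilon/\sqrt2,\qquad \kappa_p=\delta_{p,2}+O_p\big((1+\varepsilon^p)/d\big)\quad(p\ge2).\tag{8}$$
Since $F$ is unitarily invariant, the same holds under $\nu_Z$.

Let $\mathcal P_L=(d+n)/(D+1)$ be the equilibrium mean of $\mathrm{Tr}\rho^2$ [15], and put $\zeta=D(\mathrm{Tr}\rho^2-\mathcal P_L)/\sqrt2$. Since $\rho=W/R$,
$$F=\frac{R^2}{D^2}\,\zeta+\frac{d+n}{\sqrt2D}\Big[\frac{(R-D-1)^2}{D+1}-1\Big].$$
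Here $R$ has mean $D$ and variance $D+d\varepsilon$, and $\varepsilon\le D$. So $R/D\to1$ in probability, and the last term has mean absolute value $O((1+\varepsilon)/d)$.

Together with (8), this shows the following.

- Under $\gamma$, both $F$ and $\zeta$ converge in law to $N(0,1)$.
- Under $\nu_Z$ with $\varepsilon\to\eta_\infty<\infty$, both converge in law to $N(\theta,1)$, where $\theta=\eta_\infty/\sqrt2$.
- Under $\nu_Z$ with $\varepsilon\to\infty$, we have $\zeta/\varepsilon\to1/\sqrt2$ in probability.

Now use (7). If $\eta_\infty=\infty$, the event $\{\zeta>\eta/2\}$ shows that $\Delta_m\to1$. Otherwise the event $\{\zeta>\theta/2\}$ gives
$$\liminf\Delta_m\ge\mathrm{erf}(\eta_\infty/4).$$

**Step 3: no test does better than the purity.** Take deterministic $Z$ with $\varepsilon\to\eta_\infty<\infty$ and $q\|Z\|^2\to0$. For fixed $k=|\lambda|$ we have $r_\lambda=q^k(1+O_k(1/d))$. Also
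$$q^jp_j(Z)^2\le\varepsilon^2(q\|Z\|^2)^{j-2},$$
with equality for $j=2$.

By (4), the part of (3) with $|\lambda|=k$ converges to the coefficient of $x^k$ in $\exp(x^2\eta_\infty^2/2)$. Moreover (4) stays bounded at $x=2eq$, so this part is $O(2^{-k})$ uniformly. Hence $\int h_Z^2d\gamma\to e^{\theta^2}$.

Put $g(u)=e^{\theta u-\theta^2/2}$ and $g_L=\min(g,L)$, and let $u\sim N(0,1)$. By Step 2,
$$\int(h_Z-g_L(F))^2d\gamma\to e^{\theta^2}-2\,\mathbb E[g(u)g_L(u)]+\mathbb E\,g_L(u)^2=\mathbb E(g(u)-g_L(u))^2 .$$
The right side vanishes as $L\to\infty$. Therefore
$$\tfrac12\int|h_Z-1|\,d\gamma\to\tfrac12\mathbb E|g(u)-1|=\mathrm{erf}(\eta_\infty/4).$$

Passing to rays does not increase the total variation distance, and the distance is convex under mixtures. By (7) and bounded convergence, $\limsup\Delta_m\le\mathrm{erf}(\eta_\infty/4)$. This proves (b).

For (c), choose $w\to\infty$ with $w=o(\sqrt{t_*})$. If $m\ge\log_qD+w$, then $\Delta_m\le7q^{-w}$.

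For $m\le\log_qD-w$, consider the single event that $\zeta>q^w/2$ for at least one environment particle. By Steps 1 and 2 its probability tends to one uniformly in these $m$, while its Haar measure tends to zero.

The remaining values of $m$ have vanishing probability. Thus $\Delta(t)=\Pr(m<\log_qD)+o(1)$, and the central limit theorem gives (c). ∎

### Arbitrary initial states

Now fix $q$ and $d$. Let $\varphi(\rho)$ be $\mathrm{Tr}\rho^2-\mathcal P_L$, normalized in $L^2(\pi)$. Let $\rho^{(0)}$ be the initial state of the first spectator. Let $\bar\varphi$ be the average of $\varphi$ over the two initial environment marginals.

**Theorem 2.** *The operator $K$ has an orthonormal basis of polynomial eigenfunctions. The eigenvalues $1$ and $s$ are simple, with $K\varphi=s\varphi$. All others have modulus at most some $s_*\in(0,s)$. Uniformly in the initial state,*
$$\Delta_m=\tfrac12|\varphi(\rho^{(0)})|\;\mathbb E_\pi|\varphi|\;s^m+O(s_*^m),$$
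$$\Delta(t)=\tfrac14|\bar\varphi|\;\mathbb E_\mu|\varphi(\rho_1)+\varphi(\rho_2)|\,\Big(\frac{1+s}2\Big)^{t-1}+O\Big(\Big(\frac{1+s_*}2\Big)^t\Big).$$
*For three qubits the nonzero eigenvalues are simple and equal to*
$$s_j=\frac{6}{(j+2)(2j+3)},\qquad j=0,1,2,\dots,$$
*and one may take $s_*=3/14$.*

*Proof.* The map $\Phi$ is affine in $X=\rho-I/d$, so $K$ preserves polynomials of degree at most $k$. Being self-adjoint, it also preserves the space $H_k$ of those orthogonal to all lower degrees.

Taking leading terms identifies $K$ on $H_k$ with the map $g\mapsto\mathbb E\,g(\Phi(X))$ on homogeneous polynomials of degree $k$. An eigenfunction with eigenvalue $\lambda\ne0$ is unitarily invariant. There is none for $k=1$. For $k=2$ the only one is $p_2$, with $\lambda=s$ by (1).

Let $\mathcal N$ be any continuous function, homogeneous of degree $k$ and positive for $X\ne0$. Evaluating the eigenvalue equation at a maximum of $|g|/\mathcal N$ gives
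$$|\lambda|\le\max_{\|X\|_1=1}\frac{\mathbb E\,\mathcal N(\Phi(X))}{\mathcal N(X)}.\tag{9}$$

A traceless $X$ with $\|X\|_1=1$ is a convex combination of matrices $\frac12(|u\rangle\langle u|-|v\rangle\langle v|)$ with $u\perp v$. Let $A$ and $B$ be the images of these two pure states under $\Phi$. The Fuchs–van de Graaf inequality [16] implies that $T=\frac12\|A-B\|_1$ obeys $T^2\le1-\mathrm{Tr}AB$.

The top eigenvalue of $I_q\otimes A$ is at least $1/d$ and has multiplicity at least two. Its eigenspace therefore contains a unit vector $w\perp Vu$, which we choose depending only on $Vu$. Then
$$\mathrm{Tr}AB\ge|\langle w|Vv\rangle|^2/d .$$
Given $Vu$, the squared overlap is a $\mathrm{Beta}(1,n-2)$ variable, whose density is at most $n$. Hence $T<1$ almost surely, and $\mathbb ET^k\le2dn/k$.

Taking $\mathcal N=\|X\|_1^k$ in (9) and using convexity, we obtain $|\lambda|\le2dn/k$. Taking instead $\mathcal N=p_2(X)\|X\|_1^{k-2}$, we obtain for all $k\ge3$
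$$|\lambda|\le s_*:=\max_{\|X\|_1=1}\frac{\mathbb E[\,p_2(\Phi(X))\,\|\Phi(X)\|_1]}{p_2(X)}<s .$$
The strict inequality follows from (1), from $\|\Phi(X)\|_1<1$ almost surely, and from compactness.

Let $f_{kl}$ be an orthonormal eigenbasis of $H_k$. As functions of $\psi$, these lie in the $U(D)$-invariant space of polynomials of bidegree $(k,k)$. The reproducing kernel of that space equals its dimension on the diagonal, so
$$\sum_lf_{kl}(\rho)^2\le\binom{D+k-1}k^2=O(k^{2D-2}).$$

For $m\ge D$ the series $\sum\lambda_{kl}^mf_{kl}(\rho^{(0)})f_{kl}$ therefore converges in $L^2(\pi)$. It equals
$$1+s^m\varphi(\rho^{(0)})\,\varphi+O(s_*^m)$$
in that norm. It has the same polynomial moments as $K^m(\rho^{(0)},\cdot)$, so it is the density of this measure. This proves the formula for $\Delta_m$.

In random order the last spectator equals the first exactly when $m$ is even. The even and odd parts of $\mathbb Es^m$ are
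$$\tfrac12\Big[\Big(\frac{1+s}2\Big)^{t-1}\pm\Big(\frac{1-s}2\Big)^{t-1}\Big].$$
Averaging the expansion above gives the formula for $\Delta(t)$. The finitely many values $m<D$ are absorbed in its error term.

For three qubits the invariant polynomials are generated by $p_2$. Writing $\Phi(\sigma_z)=\vec w\cdot\vec\sigma$, the eigenvalues are therefore $\mathbb E|\vec w|^{2j}$. We have $w_z=M_{00}-M_{11}$, where $M=V^\dagger(I\otimes|0\rangle\langle0|)V$.

The matrix $M$ has the Jacobi density $\propto[\det M\det(I-M)]^{q-2}$ [17], which for $q=2$ is uniform on $0\le M\le I$. Writing $M=cI+\frac12\vec v\cdot\vec\sigma$, the vector $\vec v$ has density proportional to $1-|\vec v|$ on the unit ball.

The vectors $\vec v$ and $\vec w$ are both isotropic and $v_z=w_z$, so they have the same law. Hence
$$s_j=12\int_0^1r^{2j+2}(1-r)\,dr=\frac6{(j+2)(2j+3)} .$$
The expansion of the density uses $s_*$ only as a bound on the remaining eigenvalues, so $s_*=s_2=3/14$ is allowed. ∎

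For three qubits in random order, the distance is thus asymptotic to a constant times $0.7^t$, with a correction $O((17/28)^t)$. The slower mode $0.75^t$ of the unitary group does not appear in the distribution of the state.

## Entanglement dynamics

Let $q=d=2$. We use the tangles of [18]. The pairwise tangle $\tau_{i|j}$ is the squared concurrence, $\tau_{i|jk}=4\det\rho_i$, and the three-tangle is
$$\tau_{0|1|2}=\tau_{i|jk}-\tau_{i|j}-\tau_{i|k}.$$
The system purity is $\mathcal P=1-\tau_{0|12}/2$.

**Theorem 3.** *After any collision, $\tau_{0|1|2}$ is the spectator's tangle $x=4\det\rho$ times an independent $\mathrm{Beta}(2,2)$ variable. Suppose that the order is random and that initially $\tau_{1|02}=\tau_{2|01}=x_0$. Put $e_t=(x_0-\frac23)(0.7)^{t-1}$. Then for every $t\ge1$,*
$$\mathbb E\mathcal P=\frac23-\frac{e_t}5,\qquad \mathbb E\tau_{0|1|2}=\frac13+\frac{e_t}2,$$
$$\mathbb E\tau_{1|2}=\frac16+\frac{e_t}4,\qquad \mathbb E\tau_{0|1}=\mathbb E\tau_{0|2}=\frac16-\frac{e_t}{20}.$$

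*Proof.* Let $a$ be the last partner and $b$ the spectator. The state is obtained by applying $\sqrt{2\rho}$ on qubit $b$ to an independent state $\psi_*=2^{-1/2}\sum_iV|i\rangle\otimes|i\rangle_b$.

An operator $A$ acting on $b$ multiplies $\tau_{0|b}$, $\tau_{a|b}$ and $\tau_{b|0a}$ by $|\det A|^2$. For the first two this follows from Wootters' formula and $A^T\sigma_yA=(\det A)\sigma_y$. The three-tangle is therefore multiplied by the same factor, which here equals $x$.

By [18], $\tau_{0|1|2}(\psi_*)=|\det Q|$ with $Q=V^T(\sigma_y\otimes\sigma_y)V$. This is a $2\times2$ diagonal block of a $4\times4$ matrix from the circular orthogonal ensemble. The eigenvalues of $Q^\dagger Q$ have density [17]
$$\propto|y_1-y_2|\,[(1-y_1)(1-y_2)]^{-1/2}.$$
Selberg's integral gives $\mathbb E|\det Q|^p=6/[(p+2)(p+3)]$. These are the moments of $\mathrm{Beta}(2,2)$.

Given $x$, the mean three-tangle is thus $x/2$. By the symmetry between $0$ and $a$, both $\tau_{0|b}$ and $\tau_{a|b}$ have mean $x/4$. By $K\varphi=\frac25\varphi$ and the same symmetry, $\tau_{0|ab}$ has mean $\frac23+\frac25(x-\frac23)$. Subtraction shows that $\tau_{0|a}$ has mean $\frac16-\frac7{20}(x-\frac23)$.

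Finally $\mathbb Ex-\frac23=(x_0-\frac23)\,\mathbb E(2/5)^m=e_t$, and each environment qubit is equally likely to be the last partner, independently of $x$. ∎

The two preparations in [3] are $x_0=0$ (product environment) and $x_0=1$ (maximally entangled environment). The sign of $e_t$ explains why the purity was seen to approach its limit from opposite sides.

All mean tangles relax at the single rate $\ln(10/7)\approx0.357$, and the pairwise ones tend to $1/6$. The fitted rates $0.44$ and $0.76$ and the limit $0.367$ reported in [3] therefore do not describe the mean squared concurrences.

In equilibrium the Bloch radius has density proportional to $r^2(1-r^2)^2$, so $x=1-r^2$ is $\mathrm{Beta}(3,\frac32)$. The three-tangle then has mean $1/3$ and standard deviation $\sqrt{17/495}\approx0.185$. This matches the value $0.33\pm0.19$ of [3]. Its equilibrium moments were studied in [19].

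## Conclusions

With two environment particles, random collisions drive the entire distribution of the state to the Haar measure. From a product state this takes $\log_qD+O(1)$ changes of partner. For large environments the transition has an explicit profile, and the purity is an asymptotically optimal test of equilibrium. In every fixed dimension the purity also sets the exact rate of total variation convergence.

The cutoff has been proved only for product initial states. For general initial states the error terms of Theorem 2 depend on the dimensions. The Gaussian representation uses the fact that there are exactly two environment particles, and we have not extended it to more.
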